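\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qmax}{\tilde{Q}^{\rm max}}

\begin{document}

\title[Local hyperbolicity of Moore spaces]{A short proof of the local hyperbolicity of Moore spaces and related suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Wu proved that Moore spaces are locally hyperbolic, and gave a criterion for the same property of other suspended finite complexes. We derive both results from one counting argument. For Moore spaces, the structure theory of their loop spaces is replaced by a calculation with Lie brackets, of length nine at the prime $2$ and of length four at odd primes. The criterion turns out to need only two of its three conditions.
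\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent The rational homotopy groups of a simply connected finite complex either have finite total dimension or grow exponentially \cite{FHT}. Much less is known about the growth of torsion. Henn \cite{Henn} showed that it is at most exponential, and Huang and Wu \cite{HW} began the search for matching lower bounds with the following notion.

\begin{definition}
Let $t_n$ count the $\Z/p^s$-summands of $\bigoplus_{j\leq n}\pi_j(Z)$. The space $Z$ is \textit{$\Z/p^s$-hyperbolic} if $\liminf_n (\ln t_n)/n>0$.
\end{definition}

Their main examples are the Moore spaces $P^n(p^r)=S^{n-1}\cup_{p^r}e^n$. Our aim is a simple proof of their theorem on these spaces (Theorem $1.6$ of \cite{HW}).

\begin{theorem}[Theorem \ref{even} and Theorem \ref{odd}]\label{main}
Let $p$ be a prime, $r\geq 1$ and $n\geq 3$. Then $P^n(p^r)$ is $\Z/p^r$-hyperbolic and $\Z/p^{r+1}$-hyperbolic. Moreover $P^n(2)$ is $\Z/8$-hyperbolic.
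\end{theorem}

The same method proves their general criterion (Theorem $1.5$ of \cite{HW}, made precise in Theorems $5.3$ and $5.4$ there) under weaker hypotheses. This is Theorem \ref{criterion} below.

The known proofs of Theorem \ref{main} draw on a large body of theory. For odd $p$, the proof in \cite{HW} rests on the two loop space decompositions of Cohen, Moore and Neisendorfer \cite{CMN,CMN2,N3}, and for $p=2$, $r\geq 2$ on a decomposition of Cohen \cite{C89}. Boyde's extension to $\Z/p^s$ with $s\leq r$ \cite{Boyde} starts from the same three decompositions. For $p^r=2$, the proof combines Wu's product decomposition \cite{Wu}, retracts found by Chen and Wu \cite{CW}, and the Selick--Wu decomposition of smash powers into indecomposables \cite{SW03}. The solution of the Kervaire invariant problem is also quoted in \cite{HW}, for the $\Z/2^{r+1}$-summands.

We use none of these results. One Samelson product and one James--Hopf map split the loops on a wedge of two Moore spaces off $\Omega P^n(p^r)$. There is one calculation for $p=2$ and one for odd $p$, and neither depends on $r$ or on the parity of $n$. The Hilton--Milnor theorem then gives exponentially many copies of $\pi_\ast(P^N(p^r))$ in $\pi_\ast(P^n(p^r))$, with enough control over $N$ that torsion summands are needed in only one congruence class of dimensions. These summands are classical, and in a well chosen class they also have short direct proofs.

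Several ingredients have earlier sources. Lemma \ref{retract} is a form of Wu's method \cite{Wu}. Huang, Li, Wu and Yang deduce a version of it from Wu's decomposition (Lemma $3.3$ of \cite{HLWY}). They also vary the type of a Hilton--Milnor factor to reach prescribed suspensions, for the smash product of a Moore space with a two-cell complex. Exponential multiplicities for $P^n(2^r)\wedge\mathbb{H}P^2$ are obtained in \cite{HWY}. Each of the two Moore spaces in Lemma \ref{nine} appears separately in \cite{CW}; our observation is that they can be split off together.

Section $2$ contains the counting argument and records the torsion summands. Theorem \ref{main} is proved in Sections $3$ and $4$, and the general criterion in Section $5$. An appendix reproves the existence of the torsion summands.

In Sections $2$--$5$ spaces are localized at $p$, which does not change the homotopy groups in Theorem \ref{main}. Retract means homotopy retract, and homology has coefficients in $\Z/p$ unless otherwise indicated.

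\section{The hyperbolicity of wedges of suspensions}
\subsection{Counting retracts}
For connected complexes $A$ and $B$, the Hilton--Milnor theorem (\cite{Wh}, Chapter XI) gives a weak product decomposition
\[
\Omega\Sigma(A\vee B)\simeq\prod_{i+j\geq 1}\big(\Omega\Sigma(A^{\wedge i}\wedge B^{\wedge j})\big)^{W(i,j)},
\]
where $W(i,j)$ is the rank in bidegree $(i,j)$ of the free Lie ring on letters $x<y$. This rank is the number of Lyndon words of that bidegree, that is, of words smaller than all their proper nonempty suffixes \cite{Reu}. We have
\begin{equation}\label{lyndon}
W(i,j)\geq 2^{h}\qquad\text{if } h=\min(i,j)-3\geq 0.
\end{equation}
Indeed, the words $x^{i-h}zy^{j-h}$ with $z\in\{xy,yx\}^h$ are Lyndon, since they end in $y$ and begin with their unique longest run of $x$'s.

\begin{proposition}\label{count}
Let $X$ be a connected finite complex, let $a,b,d,l$ be positive integers, and put $e=\gcd(b-a,\,la+d)$. Suppose that

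$1)$ $\Omega\Sigma(\Sigma^aX\vee\Sigma^bX)$ is a retract of $\Omega\Sigma X$;

$2)$ $\Sigma^{d+1}X$ is a retract of $\Sigma X^{\wedge(l+1)}$;

$3)$ for some $K>0$, and all $m$ in an infinite arithmetic progression of positive integers congruent to $a$ modulo $e$, the group $\bigoplus_{j\leq Km}\pi_j(\Sigma^{m+1}X)$ has a $\Z/p^s$-summand.

Then $\Sigma X$ is $\Z/p^s$-hyperbolic.
\end{proposition}
\begin{proof}
By $2)$ and induction, $\Sigma^{kd+1}X$ is a retract of $\Sigma X^{\wedge(kl+1)}$ for all $k\geq 0$. So if $i+j=kl+1$, each Hilton--Milnor factor of bidegree $(i,j)$ in $\Omega\Sigma(\Sigma^aX\vee\Sigma^bX)$ retracts onto $\Omega\Sigma^{m+1}X$, where
\[
m=ia+jb+kd=a+j(b-a)+k(la+d).
\]
Given $m\equiv a \pmod e$, the integer solutions $(j,k)$ of this equation are equally spaced along a line, with spacing independent of $m$. Choose one nearest to the point of that line where $j=kl/2$. Then
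\[
i,\,j=\frac{lm}{l(a+b)+2d}+O(1).
\]
By $1)$ and (\ref{lyndon}), there is therefore a constant $C>1$ such that $\pi_\ast(\Sigma X)$ contains at least $C^m$ copies of $\pi_\ast(\Sigma^{m+1}X)$ as a direct summand, for all large $m\equiv a\pmod e$.

For large $n$, take the largest $m\leq n/K$ in the progression of $3)$. Then $t_n\geq C^m$ and $m=n/K+O(1)$.
\end{proof}

\subsection{Torsion summands}
For Moore spaces, condition $3)$ comes from the following known facts.

\begin{proposition}\label{torsion}
Let $N$ be sufficiently large, with $N\equiv 2\pmod 8$ if $p=2$ and $N\equiv 3\pmod{2p}$ if $p$ is odd. Then $\bigoplus_{j\leq pN}\pi_j(P^N(p^r))$ has a $\Z/p^r$-summand and a $\Z/p^{r+1}$-summand. If $p^r=2$, it also has a $\Z/8$-summand.
\end{proposition}

Here $\pi_{N-1}(P^N(p^r))=\Z/p^r$ by the Hurewicz theorem, and $\pi_{N+1}(P^N(2))=\Z/4$ is the second stable homotopy group of the mod $2$ Moore spectrum. The remaining classes are due to Cohen, Moore and Neisendorfer for odd $p$ \cite{CMN,N3}, to Cohen for $p=2$, $r\geq 2$ (Section $21$ of \cite{C86}), and to Cohen and Wu for $\Z/8$ \cite{CoW}. We prove these three cases in the appendix.

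\section{The hyperbolicity of ${\rm mod}~2^r$ Moore spaces}
\noindent We begin with a lemma valid at every prime. Let $X$ be a connected finite complex and $V=\tilde H_\ast(X)$. We identify $\Omega\Sigma X$ with the James construction $JX$, whose homology is the tensor algebra $T(V)$ (\cite{Wh}, Chapter VII). Tensors are written as words, and brackets are graded commutators. Define
\[
\beta_k:V^{\otimes k}\to V^{\otimes k},\qquad \beta_k(x_1\cdots x_k)=[\ldots[[x_1,x_2],x_3],\ldots,x_k].
\]
The Dynkin--Specht--Wever identity says that $\beta_k$ multiplies every Lie element of length $k$ by $k$.

\begin{lemma}\label{retract}
Let $Y$ be a connected finite complex. Suppose there are maps $f:Y\to X^{\wedge k}$ and $g:X^{\wedge k}\to Y$ such that $g_\ast\beta_kf_\ast$ is an automorphism of $\tilde H_\ast(Y)$. Then $\Omega\Sigma Y$ is a retract of $\Omega\Sigma X$.
\end{lemma}
\begin{proof}
Let $w:X^{\wedge k}\to\Omega\Sigma X$ be the left-normed Samelson product of $k$ copies of the inclusion of $X$, and let $F$ be the multiplicative extension of $wf$. Let $H$ be the James--Hopf map, which sends a word of points $x_1\cdots x_N$ to the product of all $x_{i_1}\wedge\cdots\wedge x_{i_k}$ with $i_1<\cdots<i_k$, in lexicographic order. We show that
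\begin{equation}\label{composite}
JY\xrightarrow{\ F\ }JX\xrightarrow{\ H\ }J(X^{\wedge k})\xrightarrow{\ Jg\ }JY
\end{equation}
is an equivalence.

The product, coproduct and antipode of $H_\ast(JX)$ never shorten words, and their length-preserving parts make $T(V)$ the Hopf algebra in which $V$ is primitive. Hence $w_\ast=\beta_k$ modulo longer words.

On $X^N$, the map $H$ is the pointwise product of the projections to $X^{\wedge k}$ indexed by the $k$-element subsets of $\{1,\ldots,N\}$. Its effect in homology is thus computed by the iterated coproduct, and it never lowers the number of letters from $V$. It preserves this number exactly in those terms where each letter goes to a single subset. So, for $x_i\in V$ and modulo longer words,
\[
H_\ast(x_1\cdots x_{kt})=\sum\pm\, x_{S_1}|\cdots|x_{S_t}.
\]
The sum is over partitions of $\{1,\ldots,kt\}$ into $k$-element blocks, listed in the order of their least elements. Here $x_S$ is the subword indexed by $S$, the bar is the product in $T(V^{\otimes k})$, and the signs are Koszul signs.

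Apply this formula to a product $a_1\cdots a_t$ of Lie elements of length $k$. Fix $S'=S_1\cap\{1,\ldots,k\}$, which contains $1$. The sum of the terms with this $S'$ depends linearly on the component of the shuffle coproduct of $a_2\cdots a_t$ whose left factor has length $k-|S'|$. The $a_i$ are primitive of length $k$, so that component vanishes when $0<k-|S'|<k$. Only $S_1=\{1,\ldots,k\}$ remains, and induction on $t$ gives $H_\ast(a_1\cdots a_t)=a_1|\cdots|a_t$ modulo longer words.

Thus (\ref{composite}) induces $T(g_\ast\beta_kf_\ast)$ modulo longer words. It is therefore a homology isomorphism between connected loop spaces of finite type, and so a $p$-local equivalence.
\end{proof}

When $X=P^n(p^r)$, we write $u$ and $v$ for the cellular generators of $V$ in degrees $n-1$ and $n$.

\begin{lemma}\label{nine}
Let $X=P^n(2^r)$ with $n\geq 2$ and $r\geq 1$, and put $d=2n-1$. Then $\Sigma^dX$ is a retract of $X^{\wedge 3}$, and $\Omega\Sigma(\Sigma^{4d}X\vee\Sigma^{4d}X)$ is a retract of $\Omega\Sigma X$.
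\end{lemma}
\begin{proof}
The complex $X\wedge X$ is simply connected, with cells in dimensions $d-1$, $d$ and $d+1$. The class $c=[u,v]=uv+vu$ is the reduction of the integral cycle $uv+(-1)^nvu$. The Hurewicz map is onto one degree above the bottom, so $c$ is represented by a map $c:S^d\to X\wedge X$. Dually, there is an integral cocycle with value $\pm1$ on both $uv$ and $vu$. Since $S^d\to K(\Z,d)$ is $(d+1)$-connected, it is represented by a map $\epsilon:X\wedge X\to S^d$.

We use the same symbols for the induced maps in homology, and suppress suspensions. For $x\in V$ we have
\begin{equation}\label{rules}
\epsilon(c)=0,\qquad (\epsilon\otimes 1)(xc)=\epsilon(xu)v+\epsilon(xv)u=x.
\end{equation}
Put
\[
\lambda=1\wedge c+c\wedge 1:\Sigma^dX\to X^{\wedge 3},\qquad \rho=\epsilon\wedge 1:X^{\wedge 3}\to\Sigma^dX.
\]
Then $\lambda x=[x,c]$ and $\rho\lambda x=x$. This proves the first assertion.

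Now define $f_1,f_2:\Sigma^{4d}X\to X^{\wedge 9}$ and $g_1,g_2:X^{\wedge 9}\to\Sigma^{4d}X$ by
\begin{align*}
f_1&=1\wedge c^{\wedge 4}+c^{\wedge 4}\wedge 1, & g_1&=\epsilon^{\wedge 4}\wedge 1,\\
f_2&=\lambda^{\wedge 3}\circ\Sigma^{3d}\lambda, & g_2&=\Sigma^{3d}\rho\circ\rho^{\wedge 3}.
\end{align*}
In characteristic $2$, both
\[
f_1x=xc^4+c^4x=[[[[x,c],c],c],c]\quad\text{and}\quad f_2x=[\lambda x,[\lambda u,\lambda v]]
\]
are Lie elements, so $\beta_9$ fixes them. In homology, (\ref{rules}) gives $g_1f_1=1$, and $\rho\lambda=1$ gives $g_2f_2=1$. Also $g_2f_1=0$, because $g_2$ applies $\epsilon$ to positions $1,2$, where $c^4x$ has a factor $c$, and to positions $4,5$, where $xc^4$ has a factor $c$.

Let $Y=\Sigma^{4d}X\vee\Sigma^{4d}X$ and $f=(f_1,f_2):Y\to X^{\wedge 9}$. Since $Y$ contains the $9n$-skeleton of $\Sigma^{4d}X\times\Sigma^{4d}X$, the pair $(g_1,g_2)$ deforms to a map $g:X^{\wedge 9}\to Y$. The matrix of $g_\ast\beta_9f_\ast$ is unitriangular, and Lemma \ref{retract} applies.
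\end{proof}

\begin{theorem}\label{even}
For $n\geq 2$ and $r\geq 1$, the space $P^{n+1}(2^r)$ is $\Z/2^r$- and $\Z/2^{r+1}$-hyperbolic. For $r=1$ it is also $\Z/8$-hyperbolic.
\end{theorem}
\begin{proof}
By Lemma \ref{nine}, $X=P^n(2^r)$ satisfies $1)$ and $2)$ of Proposition \ref{count} with $a=b=4d$ and $l=2$. As $e=9d$ is odd, the congruences $m\equiv a\pmod e$ and $m+n+1\equiv 2\pmod 8$ define an arithmetic progression. Since $\Sigma^{m+1}X=P^{m+n+1}(2^r)$, Proposition \ref{torsion} gives $3)$.
\end{proof}

\section{The hyperbolicity of odd primary Moore spaces}
\noindent For odd $p$ we have the standard splitting (Proposition $6.2.2$ of \cite{N})
\begin{equation}\label{smash}
P^i(p^r)\wedge P^j(p^r)\simeq P^{i+j}(p^r)\vee P^{i+j-1}(p^r),\qquad i,j\geq 2.
\end{equation}
With it, brackets of length four suffice.

\begin{lemma}\label{four}
Let $X=P^n(p^r)$ with $p$ odd, $n\geq 2$ and $r\geq 1$, and let
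\[
Y=P^{4n-2}(p^r)\vee P^{4n-1}(p^r)=\Sigma^{3n-2}X\vee\Sigma^{3n-1}X.
\]
Then $\Omega\Sigma Y$ is a retract of $\Omega\Sigma X$.
\end{lemma}
\begin{proof}
The $r$-th Bockstein makes $V^{\otimes 4}$ an acyclic chain complex, and $\frac14\beta_4$ is an idempotent chain map. Its image $L$ is thus an acyclic direct summand, and so a sum of two-term complexes $\Z/p\xrightarrow{\cong}\Z/p$.

Since $\beta_4(u^4)=\beta_4(v^4)=0$, the complex $L$ lies in degrees $4n-3$ to $4n-1$. It is nonzero at both ends, because each of the words $vu^3$ and $uv^3$ has coefficient $1$ in its own image under $\beta_4$. Hence $L$ has a direct summand isomorphic to $\tilde H_\ast(Y)$. The inclusion and projection are chain maps
\[
\tilde H_\ast(Y)\xrightarrow{\ f_\ast\ }V^{\otimes 4}\xrightarrow{\ g_\ast\ }\tilde H_\ast(Y),\qquad g_\ast\beta_4f_\ast=4.
\]

By (\ref{smash}), $X^{\wedge 4}$ is a wedge of simply connected mod $p^r$ Moore spaces. Any chain map between the homologies of two such wedges is induced by a map of spaces. Indeed, each of its components is a multiple of the map induced by an identity or by a composite $P^i(p^r)\to S^i\to P^{i+1}(p^r)$. So $f_\ast$ and $g_\ast$ are realized, and Lemma \ref{retract} applies.
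\end{proof}

\begin{theorem}\label{odd}
For $p$ odd, $n\geq 2$ and $r\geq 1$, the space $P^{n+1}(p^r)$ is $\Z/p^r$- and $\Z/p^{r+1}$-hyperbolic.
\end{theorem}
\begin{proof}
By Lemma \ref{four} and (\ref{smash}), $X=P^n(p^r)$ satisfies $1)$ and $2)$ of Proposition \ref{count} with $a=3n-2$, $b=3n-1$, $d=n$ and $l=1$. Here $e=1$, so Proposition \ref{torsion} gives $3)$.
\end{proof}

\section{Hyperbolicity from the functorial decomposition}
\noindent The general criterion of \cite{HW} is phrased in terms of the functors $\Qmax_n$ of Selick and Wu. We need only two of their basic properties (Theorem $1.2$ of \cite{SW06}). For a connected $p$-local complex $X$, the space $\Qmax_n(X)$ is a retract of $\Sigma X^{\wedge n}$, and $\Omega\big(\bigvee_{n\geq 2}\Qmax_n(X)\big)$ is a retract of $\Omega\Sigma X$.

\begin{theorem}\label{criterion}
Let $X$ be a connected finite complex localized at any prime $p$. Let $M,l,K,A$ be positive integers and $k,B$ integers. Suppose that, for all large $n$,

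$1)$ $\Sigma^{nM+1}X$ is a retract of $\Qmax_{nl+1}(X)$;

$2)$ $\pi_{Kn+k}(\Sigma^{An+B}X)$ has a $\Z/p^r$-summand.

If $\gcd(M,A)$ divides $B-1$, then $\Sigma X$ is $\Z/p^r$-hyperbolic.
\end{theorem}
\begin{proof}
Fix a large $n$. By $1)$ for $n$ and $n+1$, the space $\Omega\Sigma(\Sigma^{nM}X\vee\Sigma^{(n+1)M}X)$ is a retract of $\Omega\Sigma X$, and $\Sigma^{nM+1}X$ is a retract of $\Sigma X^{\wedge(nl+1)}$. These are the first two conditions of Proposition \ref{count}, with $a=d=nM$, $b=(n+1)M$ and $e=M$. The congruences $m\equiv 0\pmod M$ and $m+1\equiv B\pmod A$ are compatible by assumption, and $2)$ gives the third condition along their large solutions.
\end{proof}

\begin{remark}
The arithmetic hypothesis of Theorems $5.3$ and $5.4$ of \cite{HW} is that $\gcd(M+li,A)=1$ for $0\leq i<A$. Already the case $i=0$ suffices. Their Theorem $5.3$ follows by taking $p=2$ and $B$ equal to their constant $a$. Their Theorem $5.4$ follows by substituting $(2M,2A,2a+1)$ for $(M,A,B)$. Their second condition, that a suspension of $X$ occur twice in one smash power, is not needed.
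\end{remark}

\section{Appendix: Higher torsion in the homotopy of Moore spaces}
\noindent We prove the three remaining cases of Proposition \ref{torsion}. Write $q=p^r$ and $P=P^N(q)$.

The upper bound is Barratt's \cite{Bar}, which we use in the form of Theorem $1.3(1)$ of \cite{GW}. If $X$ is a suspension and $p^s$ kills the identity of $\Sigma X$, then the $p^{s+1}$-th power map of $JX$ is null on the James stage $J_iX$ for $i<p^2$. Take $X=P^{N-1}(q)$ and $i=p$. The cells outside $J_pX$ have dimension at least $(p+1)(N-2)$. The identity of $P$ has order $q$ if $q\neq2$, and order $4$ if $q=2$ (\cite{N}, Chapter $6$). So for large $N$ the group $\bigoplus_{j\leq pN}\pi_j(P)$ is killed by $pq$ if $q\neq 2$, and by $8$ if $q=2$.

An element of maximal order in a finite abelian group generates a summand. It therefore suffices to show that \textit{this group is not killed by $q$ if $q\neq 2$, and not by $4$ if $q=2$.}

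\subsection{$p=2$}
We adapt the Adams--Atiyah proof of the Hopf invariant one theorem \cite{AA}. Let $N=2n\equiv 2\pmod 8$ with $N\geq 10$. Let $\pi:E\to S^N$ be the pullback of the unit tangent bundle along a map of degree $q/2$. Its Euler number is $q$, so $E\simeq P\cup_\alpha e^{2N-1}$ with $\alpha\in\pi_{2N-2}(P)$. For $q=2$ the order of $\alpha$ was studied by Mukai \cite{Muk}.

Suppose that $k\alpha=0$. Then there is a map $g:S^{2N-1}\to E$ of degree $k$, and $\pi g$ has Hopf invariant $h=\pm k/q$. This follows from Whitehead's integral formula, since a global angular form $\theta$ satisfies $d\theta=-q\pi^\ast\omega$ and $\int_E\theta\wedge\pi^\ast\omega=\pm1$, where $\omega$ is a volume form of total mass one (\cite{BT}, Sections $11$ and $17$).

Let $Z=S^N\cup_{\pi g}e^{2N}$. Let $\zeta\in\tilde K(Z)$ be any class restricting to a generator on $S^N$, and let $\tau$ be the class of the top cell. Then, with a suitable sign of $h$,
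\[
\zeta^2=h\tau,\qquad\psi^2\zeta=2^n\zeta+\mu\tau,\qquad\psi^3\zeta=3^n\zeta+\nu\tau.
\]
From $\psi^2\psi^3=\psi^3\psi^2$ we get $3^n(3^n-1)\mu=2^n(2^n-1)\nu$. As $n\geq5$ is odd, $3^n-1\equiv 2\pmod 4$, so $16$ divides $\psi^2\zeta$. The identity $2\lambda^2\zeta=\zeta^2-\psi^2\zeta$ for the exterior square now shows that
\begin{equation}\label{lambda}
h\text{ is even},\qquad \lambda^2\zeta\equiv\tfrac h2\,\tau\pmod 8.
\end{equation}
In particular $q\alpha\neq 0$, which settles the case $r\geq 2$.

Now let $q=2$ and suppose that $k=4$, so that $h=\pm2$. Put $C=E\cup_ge^{2N}$, and let $\phi:C\to Z$ be the extension of $\pi$ by the identity of the top cell. Since $C/P\simeq P^{2N}(4)$, there is an exact sequence
\[
0\to\Z/4\to\tilde K(C)\to\tilde K(P)=\Z/2\to 0
\]
in which $\phi^\ast\tau$ generates $\Z/4$. Any $z\in\tilde K(C)$ that is nonzero on $P$ equals $\phi^\ast\zeta$ for some choice of $\zeta$. By (\ref{lambda}), it satisfies $\lambda^2z=\pm\phi^\ast\tau$.

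We contradict this with a real class. Write $P=S^{N-2}\wedge\mathbb{R}P^2$ and $\xi_0=B(\ell-1)\in\widetilde{KO}(P)$, where $B$ generates $\widetilde{KO}(S^{N-2})$ and $\ell$ is the nontrivial real line bundle. Since $8$ divides $N-2$, the complexification of $\xi_0$ is nonzero. In $KO(S^{N-2}\times\mathbb{R}P^2)$ we have $\ell^2=1$ and $B^2=0$, so
\[
\lambda^2B=\lambda^2(B\ell)=\lambda^2(\xi_0+B)=\lambda^2\xi_0+\lambda^2B.
\]
Thus $\lambda^2\xi_0=0$.

The manifold $E$ is stably parallelizable, so $\alpha$ is stably trivial. Also $\widetilde{KO}(S^{2N-1})=0$. Hence $\xi_0$ extends to some $\xi\in\widetilde{KO}(C)$. The class $\lambda^2\xi$ comes from $C/P$, and therefore from the top cell $S^{2N}$, again because $\widetilde{KO}(S^{2N-1})=0$. As $2N\equiv 4\pmod 8$, complexification on $S^{2N}$ is multiplication by $2$. So the complexification $z$ of $\xi$ is nonzero on $P$, while $\lambda^2z$ is an even multiple of $\phi^\ast\tau$. This contradiction shows that $4\alpha\neq 0$.

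\subsection{$p$ odd}
We use the first of the Lie cycles of Cohen, Moore and Neisendorfer \cite{CMN}. Let $m=N-1=2n$ be large, with $n\equiv 1\pmod p$. Put $X=P^m(q)$, $G=\Omega\Sigma X$ and $U=X^{\wedge p}$. Suppose that $q$ kills $\pi_{pm-2}(G)$ and $\pi_{pm-1}(G)$.

The bottom cell of $U$ has dimension $pm-p$, and the first $p$-torsion in the stable stems is in degree $2p-3\geq p$. So for $j<pm$ the Hurewicz maps give
\[
\pi_j(U)\cong H_j(U;\Z),\qquad\pi_j(U;\Z/p)\cong(V^{\otimes p})_j,
\]
compatibly with permutations of the factors. Since $X$ is a suspension, the $p$-fold Samelson products $U\to G$ satisfy antisymmetry and the Jacobi identity (\cite{N}, Chapter $6$). Consequently each $p$-fold bracket in $u$ and $v$ of degree $j<pm$ defines an element of $\pi_j(G;\Z/p)$. These elements obey graded antisymmetry and the Jacobi identity, and their Hurewicz images are the same brackets in $T(V)$.

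Write $u_0=u$ and $u_{i+1}=[u_i,v]$, and let $w:U\to G$ be the left-normed Samelson product. The integral cellular boundary of $uv^{p-1}$ is $-qz$, where
\[
z=\sum_{i+j=p-2}uv^iuv^j\in H_{pm-2}(U;\Z)=\pi_{pm-2}(U).
\]
By the Leibniz rule, the mod $p$ reduction of $w_\ast z$ is
\[
\sum_{j=0}^{p-2}\sum_{s=0}^{j}\binom js[u_{p-2-s},u_s]=\sum_{s=0}^{p-2}\binom{p-1}{s+1}[u_{p-2-s},u_s].
\]
The $u_i$ have odd degree, so the terms $s$ and $p-2-s$ combine, with coefficient $\binom{p-1}{s+1}+\binom{p-1}{s}=\binom{p}{s+1}\equiv0$. Hence $w_\ast z$ is divisible by $p$.

The connecting map $\pi_{pm-1}(G;\Z/p)\to\pi_{pm-2}(G)$ sends $u_{p-1}$ to $\pm(q/p)w_\ast z$. This is a multiple of $q$, and so is zero. Thus $u_{p-1}$ comes from a map $S^{pm-1}\to G$, which by assumption extends over $P^{pm}(q)$. The extension sends the top homology class to a class with $r$-th Bockstein $\pm u_{p-1}\neq 0$. That class is a nonzero multiple of $v^p$, the only word of degree $pm$.

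Precompose with the map $P^{pm}(p)\to P^{pm}(q)$ of degree one on the top cell, and follow by the looped pinch map $G\to\Omega S^{m+1}$. We obtain a map $P^{pm}(p)\to\Omega S^{m+1}$ that is nonzero on $H_{pm}$. Let $C$ be its mapping cone. Then $H^{pm}(C;\Z)$ is the subgroup of index $p$ in $H^{pm}(\Omega S^{m+1};\Z)=\Z$. If $x$ generates $H^m(C;\Z)$, then $x^p$ restricts to $p!$ times a generator, so $x^p\neq 0$ modulo $p$. On the other hand, since $n\equiv 1\pmod p$, the Adem relations give
\[
x^p=\mathcal{P}^nx=\mathcal{P}^1\mathcal{P}^{n-1}x=0,
\]
because $C$ has no cell of dimension $pm-2(p-1)$. This contradiction completes the proof of Proposition \ref{torsion}. \qed

\end{document}
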